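\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cd}{\mathcal C_d}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Alt}{\operatorname{Alt}}

\title{On Testability of Negated Hanf Sentences in Bounded-Degree Graphs:\\ A Linear Lower Bound for One Forbidden Neighbourhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, K\"ohler and Peng showed that some first-order property of bounded-degree graphs, with quantifier prefix $\forall^*\exists^*$, cannot be tested with constantly many queries. They asked whether at least every negated Hanf sentence is testable. We give a negative answer with an optimal bound. For every degree bound $d\ge3$ there is a single neighbourhood type $\tau$ such that testing ``no vertex has type $\tau$'' on $n$-vertex graphs requires $\Omega(n)$ queries, even for adaptive testers with two-sided error. Moreover, a graph can be far from this property although only a bounded number of its vertices have type $\tau$.

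The proof constructs graphs in which every small non-trivial modification creates a vertex of type $\tau$. They are finite covers of a small cancellation complex, obtained by solving equations with random coefficients in alternating groups.
\end{abstract}

\section{Introduction}

A property tester inspects a small part of a graph and has to tell whether the graph has a given property or is far from having it. In the bounded-degree model of Goldreich and Ron~\cite{GR02}, the input has $n$ vertices and degree at most a constant $d$, and a query asks for one neighbour of one vertex. The whole input can be read with $dn$ queries. A property is called \emph{testable} if a number of queries independent of $n$ suffices.

First-order logic (FO) is a natural source of local properties. By Hanf's theorem~\cite{Hanf}, every FO sentence is equivalent on graphs of degree at most $d$ to a Boolean combination of \emph{Hanf sentences}. Such a sentence says that at least $k$ vertices have an $r$-neighbourhood of a given isomorphism type $\tau$. Adler, K\"ohler and Peng~\cite{AKP} proved that all properties in the prefix class $\Sigma_2=\exists^*\forall^*$ are testable, which covers all positive combinations of Hanf sentences. Their main negative result is a non-testable property in $\Pi_2=\forall^*\exists^*$. Its sentence pins down the graph almost completely, and all its models are expanders.

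The simplest sentences not covered by their positive result forbid one type: a graph is \emph{$\tau$-free} if none of its vertices has type $\tau$. In~\cite[Section 8]{AKP}, $\tau$-freeness is shown to be testable if $\tau$ has radius $1$, and also if all degrees in $\tau$ are below $d$. Whether every negated Hanf sentence is testable is left open~\cite[Section 9]{AKP}.

\subsection{Our contributions}

We show that one forbidden neighbourhood already gives the largest possible query complexity.

\medskip
\emph{For every $d\ge3$ there are a neighbourhood type $\tau$ and an $\varepsilon>0$ such that every $\varepsilon$-tester for $\tau$-freeness on graphs of degree at most $d$ makes $\Omega(n)$ queries, for all large $n$ (Theorem~\ref{thm:main}).}
\medskip

The order of the bound is optimal. So is the range of $d$, because for $d\le2$ every property is testable~\cite{NS}.

The property of being $\tau$-free is in $\Pi_2$. It is also a generalised subgraph freeness property in the sense of~\cite{GR11}, defined by one connected marked graph: mark the vertices of $\tau$ at distance less than $r$ from the centre `full' and the others `semifull'. Our theorem therefore strengthens both non-testability theorems for graphs in~\cite{AKP}. It also rules out a removal lemma for neighbourhoods in a strong form.

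\medskip
\emph{For the same $\tau$ and $\varepsilon$ and all large $n$, some $n$-vertex graph has $O(1)$ vertices of type $\tau$ and is $\varepsilon$-far from being $\tau$-free (Theorem~\ref{thm:main}).}
\medskip

The radius of $\tau$ is a large constant depending on $d$. We do not determine the least possible radius.

\subsection{Our techniques}

Being $\tau$-free says very little about a graph, and any change to a ball of type $\tau$ can destroy that occurrence. So we cannot force expansion by the sentence, as in~\cite{AKP}. Instead we build graphs with many \emph{guards}, which are vertices whose ball is one specific change away from $\tau$. Every edge lies on cycles of length $2r+1$ whose opposite vertex acquires type $\tau$ when the edge is removed. Other guards react when a degree drops or rises.

A guard can be disabled by a second change in its ball, but that change has guards of its own. We show that the changes must branch repeatedly. The cycles above are the faces of a small cancellation complex, and in its universal cover every branching set expands. We then construct finite covers in which every small subgraph, after the removal of few edges, lifts to the universal cover. In such a cover a non-empty branching set has linear size. Finally, we hide a few vertices of type $\tau$ by means of a random double cover.

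\subsection{Other related work}

The closest quantitative result is due to Goldreich~\cite{G}. He showed that the property of~\cite{AKP} needs $\Omega(\log\log n)$ queries and can be tested with $O(\log n)$ queries. For positive results on graphs with bounded components, see~\cite{AS}.

Linear lower bounds based on systems of parity equations go back to~\cite{BOT,BHR}, and the idea of violating very few constraints of a code appears in~\cite{BGKSV}. Our last step follows these works. Encoding parities by twists of a graph is the idea of~\cite{CFI}, and covers with a few open faces are studied in~\cite{DM}. Guards play the role that unique neighbours play in expander codes~\cite{SS}. The small-set property of our covers was suggested by Fr\k{a}czyk's theorem that sparse factor of iid subsets of exact groups are approximately hyperfinite~\cite{F}. We need a statement about all small subsets of a finite graph, and do not use his theorem.

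\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:complex} constructs $\tau$ and the complex. Section~\ref{sec:repair} shows that modifications branch, and Section~\ref{sec:expand} that branching sets expand. Section~\ref{sec:covers} constructs the finite covers. Section~\ref{sec:main} proves the lower bound, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and neighbourhood types}

Let $\Cd$ be the class of finite simple graphs of degree at most $d$. The \emph{$r$-ball} of a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. Its isomorphism class is the \emph{$r$-type} of $v$. A vertex of degree $d-1$ is \emph{deficient}. The \emph{level} $\lambda(x)$ of a vertex is its distance to the nearest deficient vertex.

Auxiliary graphs may have parallel edges and loops, and a loop counts twice towards the degree. A walk is \emph{reduced} if it never traverses an edge and then immediately its reverse. Covering maps of graphs preserve degrees and levels, and every walk lifts uniquely from each preimage of its first vertex.

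If the girth is at least $2r+1$, then an $r$-ball is a tree together with \emph{rim edges}, which join two vertices at distance $r$ from the centre. The rim edges correspond to the cycles of length $2r+1$ through the centre.

\subsection{Property testing}

A graph $G\in\Cd$ on $n$ vertices is \emph{$\varepsilon$-far} from a property if more than $\varepsilon dn$ edges must be added or deleted to obtain a graph of $\Cd$ with the property. An \emph{$\varepsilon$-tester} receives $n$ and may adaptively ask for the $i$-th neighbour of any vertex. It must accept graphs with the property, and reject $\varepsilon$-far graphs, each with probability at least $2/3$.

\subsection{Complexes and small cancellation}

Let $r$ be a multiple of $100$ and put $p=r/100$. A \emph{complex} $Y$ is a connected graph with discs attached along cyclically reduced closed walks of length $2r+1$, its \emph{faces}. A cover of the underlying graph is a cover of the complex if all lifts of faces are closed. We write $\widetilde Y$ for the universal cover of the complex, with the graph metric. Our complex will satisfy the following condition.
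\begin{equation}\tag{SC}\label{SC}
\text{A walk of length greater than $p$ occurs at most once along the faces, in either direction.}
\end{equation}
This implies the condition $C'(1/6)$. Dehn's algorithm then fills each null-homotopic closed walk of length $L$ with at most $L$ faces. Hence geodesic triangles in $\widetilde Y$ are $\delta$-slim, meaning that each side is within distance $\delta$ of the other two, with $\delta$ depending only on $r$~\cite[Theorem III.H.2.9]{BH}.

Every null-homotopic closed walk bounds a reduced disc diagram, whose interior arcs have length at most $p$. A \emph{spur} of a diagram is a vertex of degree one. A \emph{shell} is a $2$-cell whose boundary consists of a subwalk of the boundary of the diagram and at most three interior arcs. A \emph{ladder} is a diagram formed by a sequence of edges and $2$-cells, each of which separates the earlier ones from the later ones.

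\begin{theorem}[McCammond and Wise {\cite[Theorem 9.4]{MW}}]\label{thm:MW}
A reduced disc diagram over a $C'(1/6)$ complex is a single vertex, or is a ladder (possibly with one cell), or has at least three spurs or shells.
\end{theorem}

The \emph{overlap} of a reduced walk is the largest length of a subwalk that runs along a face. For walks in covers we use their projections to $Y$. A reduced walk is \emph{taut} if its overlap is at most $r+4p$. Geodesics of $\widetilde Y$ are taut.

\begin{lemma}\label{lem:taut}
Assume \eqref{SC}, and let $P$ be a taut walk in $\widetilde Y$ of length at most $3rk$. Then $P$ stays within distance $r$ of every geodesic with the same ends, and at most $16^k$ taut walks have the same ends as $P$.
\end{lemma}

\begin{proof}
Let $P'$ be taut with the same ends, and take a reduced diagram bounded by $P$ and $P'$. The outer part of a shell has length at least $2r+1-3p>r+4p$. So each spur is one of the two common ends, and each shell has one of them in the interior of its outer part. By Theorem~\ref{thm:MW} the diagram is a vertex or a ladder running from one end to the other. Each $2$-cell has at most two interior arcs, one arc on $P$ and one on $P'$. Both of the latter have length at least $2r+1-2p-(r+4p)\ge0.9r$. This gives the first statement. Taking $P'$ trivial shows that taut walks do not repeat vertices.

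It follows that $P'$ is determined by the set of faces occurring an odd number of times in the diagram, since their boundaries sum to $P+P'$ modulo $2$. By \eqref{SC}, at most $3rk/(0.8r)\le4k$ faces share an arc of length $0.9r$ with $P$. This gives the second statement.
\end{proof}

\section{A forbidden neighbourhood and a complex of guards}\label{sec:complex}

Fix $d\ge3$. Let $K=34$ and $K'=(2K+2)d^{23}$, choose $h$ with $2^{h-20}>K+K'$, and put
\[
s=10h(K'+3),\qquad g=10h .
\]
We will choose a large integer $m$ and then a much larger $r$, both depending only on $d$. Put $\ell=\lceil\sqrt r\,\rceil$. In this section, constants hidden in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are independent of $r$. The complex has one more parameter, an even integer $T\ge4$, on which neither these constants nor $\tau$ depend.

A request for a guard is recorded as a \emph{task}. A task is a reduced walk of one of three kinds.
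\begin{itemize}
\item An \emph{A-task} is $q_{-h},\dots,q_{-1},q_1,\dots,q_h$, up to reversal, with $\lambda(q_i)\ge|i|-1$ for all $i$. Its guard will protect the edge $q_{-1}q_1$.
\item A \emph{B-task} is $q_1,\dots,q_h$ with $\lambda(q_i)\ge i$ for all $i$. Its guard will keep the degree of $q_1$ from dropping.
\item A \emph{C-task} is $q_1,\dots,q_h$ with $q_1$ deficient. Its guard will keep the degree of $q_1$ from rising.
\end{itemize}
The vertices $q_{\pm h}$ are the \emph{loose ends}. They prescribe the directions in which the guard lies.

\subsection{The type}

Consider the $d$-regular tree with root $o$. Below each vertex of depth $2h+1$ fix a \emph{fan}: a subtree of height $3m$ with $2^m$ leaves, all at the bottom, which branches in two at its top and then at every third step. A \emph{passage} is a path through $o$ that joins two leaves of fans.

Choose vertices $w_0,w_1,w_2$ of depth $2h+1$ in three different branches of $o$. The path from $o$ to $w_0$ is the \emph{stem}. We select the following passages, with all their ends distinct, which is possible for large $m$.
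\begin{itemize}
\item For each path with $2h$ vertices that contains $o$, select one passage that contains this path and avoids $w_0,w_1,w_2$.
\item Fix an isomorphism between the fans at $w_1$ and $w_2$, and select the $2^m$ passages that join corresponding leaves. We call them \emph{symmetric}.
\end{itemize}
Let $P_0$ be a symmetric passage, and let $\PP$ consist of all other selected passages.

\begin{definition}
Take the $r$-ball of $o$. For each passage in $\PP$, add a rim edge between two vertices of depth $r$, one below each of its ends. Delete one vertex of depth $r$ below $w_0$. The type of the resulting ball is $\tau$.
\end{definition}

The choices in this definition do not affect the type. Neither does the choice of $P_0$: applying the same automorphism to the fans at $w_1$ and $w_2$ permutes the symmetric passages transitively, and fixes the stem and the other passages. A ball of type $\tau$ has $|\PP|$ rim edges. Exactly one of its vertices of depth less than $r$ is deficient, and that vertex has depth $r-1$.

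\subsection{The graph}

\paragraph{Step 1: a tree.}
Start with a complete ordered $(d-1)$-ary tree of depth $r-1$. Its root will be deficient, and depth in this tree will equal level. The subtrees rooted at depth $r-\ell$ are \emph{districts}. Each has $\nu=(d-1)^{\ell-1}\ge r$ leaves. The subtrees rooted at depth $r-1-g$ are \emph{twigs}.

Choose $c$ with $2^{c-2}\ge4d^{2h}$. A task is \emph{high} if all its vertices have level at most $r-\ell-c$. All other tasks of the final graph are \emph{low}. Every C-task is high.

Prolong each loose end of each high task, without backtracking, by a \emph{ray} that descends to a leaf. Its $c$-th step goes to a second child and all later steps go to first children. At most $4d^{2h}$ rays start at any vertex, so we can let different rays reach different vertices in step $c$. From there on the rays are disjoint. In particular, each district is entered by at most one ray.

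\paragraph{Step 2: guards for high tasks.}
\begin{itemize}
\item For an A-task, take the district of one of its rays, and choose there a leaf $v$ in a twig that the ray does not enter. Join $v$ to the ends of both rays by new paths, so as to form a cycle of length $2r+1$ in which $v$ is opposite to $q_{-1}q_1$. This cycle is a \emph{high face}, and $v$ is an \emph{A-guard}. Choose one of the new edges as the \emph{pivot} of the face.
\item For a B-task, prolong the ray by a new path until the walk from $q_1$ has length $r-1$. Its end is a \emph{B-guard}.
\item For a C-task, delete the twig entered by the ray and one more twig of that district. Join the two parents of these twigs to a new vertex, and attach a path of length $g$ to it. The end of this path is a \emph{C-guard}.
\end{itemize}
In the first two cases the level conditions on tasks ensure that the new paths have positive length. New vertices are counted in the district of their guard.

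\paragraph{Step 3: further parts of a district.}
In each twig not used in Step~2, declare one leaf to be an A-guard. These are the \emph{main guards}. Add to each district, as new components:
\begin{itemize}
\item one vertex, which is a B-guard;
\item $\nu$ groups of seven disjoint \emph{control edges} $a,z_1,b_1,z_2,b_2,z_3,b_3$, among which $a,b_1,b_2,b_3$ are called \emph{keys};
\item a first and a second \emph{roundabout}, each a copy of $K_4$ with one edge subdivided.
\end{itemize}
To each non-root vertex of degree less than $d$, attach a tree of depth $2g$ that raises its degree to $d$. All inner vertices of this tree have degree $d$ and all its leaves have depth $2g$. Each leaf keeps $d-1$ free half-edges, called \emph{sockets}. A district now has $O(\nu)$ vertices.

\paragraph{Step 4: hubs.}
Give each district a \emph{hub}. This is a tree with $O(\nu)$ vertices and diameter $O(\ell)$, with free half-edges that bring all degrees up to $d$, and with at least four more free half-edges than the district has sockets. Join all sockets to the hub.

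Take $T$ copies of everything constructed so far. Order all districts cyclically, so that the two districts of each high face are consecutive. Join consecutive hubs by one or two edges, so that each hub retains an even number of free half-edges. This is possible since $T$ is even. Pair up the remaining half-edges within each hub. Finally, rename one main guard of the whole graph the \emph{sentinel}.

\medskip
This is the graph of $Y$. The following facts are read off from the construction.
\begin{enumerate}
\item[(Y1)] The $T$ roots are deficient and all other vertices have degree $d$. Every non-trivial reduced walk between roots has length greater than $r$.
\item[(Y2)] The number of reduced walks of length at most $r-1$ from a guard to a root is one for an A-guard, zero for a B-guard and two for a C-guard. These walks have length exactly $r-1$. The two walks of a C-guard share exactly their first $g$ edges before they part.
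\item[(Y3)] A reduced walk of length at most $g$ visits guards and control edges at most once in total.
\end{enumerate}

Let $Y^\circ$ be obtained by deleting the guards and control edges. A vertex is \emph{near} a district if its distance in $Y^\circ$ from the hub of that district is $O(\ell)$. Every non-guard vertex of district $i$ is near districts $i-1$, $i$ and $i+1$.

\begin{lemma}\label{lem:connect}
Let $e,e'$ be directed edges such that the head of $e$ and the tail of $e'$ are near the same district. There is $L_0=O(\ell)$ such that for every $L\ge L_0$ some walk $W$ of length $L$ in $Y^\circ$ makes $eWe'$ reduced. Each visit of $W$ to a second roundabout lasts $O(1)$ steps.
\end{lemma}

\begin{proof}
A roundabout is connected, has minimum degree two, is not a cycle, and has cycles of lengths $3$ and $4$. So a reduced walk in it can get from any directed edge to any other in any sufficiently large number of steps. In particular, a walk that enters a roundabout can leave by the same edge.

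Next, $e$ has a reduced continuation in $Y^\circ$ that enters a hub within $O(\ell)$ steps. Outside the hubs, the walk descends the original tree if necessary, turns into an attached tree and runs to a socket. By (Y3) it can step around any guard or control edge. Inside a hub, it runs to a half-edge. This enters a hub, or leads to a vertex with another socket through which the walk enters again. Having entered a hub, the walk can reach any other half-edge of that hub, and hence a roundabout. By turning there and retracing its steps, it returns to the head of $e$ along an edge other than $e$. The same applies to the reverse of $e'$.

Now use shortest paths in $Y^\circ$ from the head of $e$ to the first roundabout of the district, and from there to the tail of $e'$. Insert the detours above where needed to avoid backtracking, and adjust the length inside that roundabout.
\end{proof}

\subsection{The faces}

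\paragraph{Passages at a guard.}
For each guard $v$, map the first $2h+1$ levels of the $d$-regular tree, together with the fans, locally injectively into $Y$ with $o\mapsto v$. For A- and C-guards, the stem goes to the initial segment of the walks in (Y2). For a B-guard from Step~2, it runs back along the walk that defined the guard. For other B-guards it is arbitrary.

We can arrange that the image avoids control edges, and meets guards only at $o$. For the first $2h+2$ levels this holds by (Y3). Suppose that no forward direction at a branch vertex of a fan is obstructed, and take any two of them. After one step, at most one direction leads to a guard or control edge within three further steps, by (Y3). Choose another direction. The next branch vertex is then again unobstructed.

We prescribe the passages $\PP\cup\{P_0\}$ at main guards, and the passages $\PP$ at all other guards.

\paragraph{Stations.}
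Assign each low task to a district as follows. If it contains a guard or a $z$-edge of district $i$, assign it to $i$. If it contains a key of district $i$, assign it to $i+1$. Otherwise assign it to a nearest district. By (Y3) these rules do not conflict. Each district receives $O(\nu)$ tasks, with a constant independent of $m$.

The \emph{stations} of a district are the following walks:
\begin{itemize}
\item the passages prescribed at its guards;
\item the low A-tasks assigned to it that contain no guard;
\item for each of its non-guard vertices of level $r-1$, a total of $|\PP|+1$ copies of a two-edge reduced walk in $Y^\circ$ through that vertex.
\end{itemize}
There are $O(\nu)$ stations, and their ends are near the district. Every low A-task lies in a station of its own, because a task through a guard lies in the passage selected for it. Pair this station with a symmetric passage at a main guard of the district, using each such passage at most once. There are at least $\nu(d-1)^{-g}-3$ main guards, so this is possible for large $m$. We now fix $m$.

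\paragraph{Blocks.}
Distribute the stations of a district among $\nu-1$ lists of size $O(1)$, keeping pairs together. Add one further list. It is empty, except in the district of the sentinel, where it consists of a two-edge reduced walk through the sentinel. Give each list one group of seven control edges.

A \emph{signature} is a reduced walk that enters the second roundabout, stays there for $\Theta(\ell)$ steps, and leaves. The number of reduced walks in a roundabout grows exponentially with their length. So we can add any bounded number of signatures to each list, all of them distinct up to reversal. Place the members of a list on a circle of length $2r+1$ so that:
\begin{itemize}
\item the gaps between them have length $\Omega(r)$;
\item in each pair, the main guard is opposite to the middle edge of the task;
\item the seven control edges occur in their given order, with only signatures between them;
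\item every arc of length $p$ contains a whole signature.
\end{itemize}
For instance, use a bounded number of almost equally spaced positions, with signatures at every second one. As $\ell=o(r)$, Lemma~\ref{lem:connect} fills the gaps when $r$ is large. The resulting $\nu$ closed walks are faces, and they form the \emph{block} of the district. Let $f_0$ be the face made from the extra list of the sentinel. The faces of $Y$ are the high faces and the faces of the blocks.

In the same way, extend each low B-task to a reduced walk of length $r-1$ that ends with the reversed stem of the B-guard from Step~3. (If the task ends at a guard, first prolong it by one step.) Let each subwalk of length $p$ contain a signature that occurs in no face. The walks from $q_{\pm1}$ to the guard of a task are its \emph{arms}. An A-task has two arms of length $r$ on its face. Any other task has one arm, of length $r-1$.

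\subsection{Proving the properties of the complex}

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] $Y$ satisfies \eqref{SC}, and the arms of B- and C-tasks have overlap at most $p$.
\item[(b)] A high face contains its pivot once, and contains no other pivot and no control edge.
\item[(c)] A face of block $i$ has a segment whose control edges are exactly its own $a,z_1,b_1,z_2,b_2,z_3,b_3$, once each and in this order. All control edges on the rest of the face are $z$-edges of block $i$ or keys of block $i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subwalk of length $p$ of a block face, or of the arm of a low B-task, contains a signature. Signatures occur only where they were placed, as all other visits to second roundabouts are short. High faces and high arms do not repeat edges and contain no signatures. For two different high tasks, a common edge must lie in one of the tasks or among the first $c$ edges of one of their rays. There are $O(1)$ such edges. This proves (a). Parts (b) and (c) follow from the construction and the assignment rules.
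\end{proof}

\begin{definition}
A \emph{model} is a finite cover of the graph of $Y$ in which all lifts of faces other than $f_0$ are closed, and every cycle of length at most $2r+1$ is a lift of a face.
\end{definition}

A model belongs to $\Cd$ and has girth $2r+1$. Its tasks project to tasks of $Y$, so they have guards and arms.

\begin{lemma}\label{lem:guards}
Let $v$ be the guard of a task in a model. The $r$-ball of $v$ acquires type $\tau$ if we
\begin{enumerate}
\item[(A)] delete the edge $q_{-1}q_1$, for an A-task;
\item[(B)] delete any one neighbour of $q_1$ at distance $r$ from $v$, for a B-task;
\item[(C)] attach a new pendant vertex to $q_1$, for a C-task.
\end{enumerate}
Beyond the loose ends, as seen from $v$, the ball has no rim edge other than that in (A), and no deficient vertex at distance less than $r$ other than that in (C). Furthermore, the vertices of type $\tau$ in the model are exactly the lifts of the sentinel at which $f_0$ does not close.
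\end{lemma}

\begin{proof}
Faces visit a guard only in its prescribed passages, once each. The exceptions are one more visit by the high face at an A-guard from Step~2, and one more by $f_0$ at the sentinel. By \eqref{SC}, different visits give different cycles, which separate within $p$ steps. By (Y2), the deficient vertices at distance less than $r$ lie beyond the stem at distance $r-1$. No face through the guard follows the whole stem, except possibly $f_0$, whereas the arms of B- and C-tasks do. Comparing with the definition of $\tau$ gives all statements about guards of tasks. For main guards we use that $\tau$ does not depend on the choice of $P_0$.

A vertex of type $\tau$ has level $r-1$. Non-guards of that level, and A-guards other than the sentinel, have more than $|\PP|$ rim edges. A C-guard sees two deficient vertices. A lift of the sentinel has type $\tau$ if $f_0$ does not close there, and has one rim edge too many otherwise.
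\end{proof}

\section{On modifications that avoid the forbidden type}\label{sec:repair}

A \emph{hop} is a reduced walk of length between $3s$ and $3r$ and of overlap at most $r+2p$. A vertex set $S$ in a cover of the graph of $Y$ is \emph{branching} if each $x\in S$ is the start of $K$ hops that end in $S$ and have pairwise different initial segments of length $s$. Images and preimages of branching sets under covering maps are branching.

\begin{lemma}\label{lem:repair}
Let $G$ be a model. Let $G'\in\Cd$ be a $\tau$-free graph obtained from $G$ by adding isolated vertices and then changing at most $k$ edges. Then $G$ is isomorphic to a union of components of $G'$, or $G$ has a non-empty branching set of size at most $22k$.
\end{lemma}

The proof takes the rest of this section. Among all subgraphs $H$ of $G$ with an injective homomorphism to $G'$, choose one that maximises
\[
\Phi(H)=|E(H)|-|V(H)| .
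\]
Rename the vertices of $G'$ so that $H$ is a common subgraph and $V(G)\cap V(G')=V(H)$. By maximality, every common edge belongs to $H$. A vertex of $G$ is \emph{sound} if it lies in $H$ and has the same degree in $H$, $G$ and $G'$. Otherwise it is \emph{faulty}. If all vertices are sound, then the first alternative holds.

Suppose that $H$ omits $\alpha$ vertices and $\beta$ edges of $G$. Comparison with the subgraph of unchanged edges gives $\beta\le\alpha+k$. Share each omitted edge equally among its omitted endpoints. Each omitted vertex receives at least $3/2$, except for a deficient vertex all of whose neighbours are omitted. Such a vertex receives at least $1$ and can take $1/4$ from a neighbour, by (Y1). Thus $\beta\ge5\alpha/4$, and so $\beta\le5k$. At most $6k$ edges of $G'$ lie outside $H$. Hence at most $22k$ vertices are faulty. It remains to prove that they form a branching set.

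Fix a faulty vertex $x_0$, and let $\TT$ be the universal covering tree of $G$ rooted at $x_0$. Depth refers to this root. We identify the vertices of depth at most $4s$ with their images in $G$. Let $S^*$ consist of those lifts of faulty vertices whose path from $x_0$ has length at most $3r$ and overlap at most $r+2p$. It includes all faulty vertices of depth at most $4s$.

\subsection{What the guards verify}

Let $x$ have depth at most $3s+10$, and let $y$ be a neighbour of $x$. Remove the edge $xy$ from $\TT$. The vertices on the side of $y$ are \emph{in front of} $x$, and the other vertices apart from $x$ are \emph{behind} $x$. We call $x$ an \emph{entrance facing $y$} if the following hold.
\begin{enumerate}
\item[(E1)] The vertex $x$ has degree $d$. All vertices behind $x$ within distance $3h$ are sound and have degree $d$.
\item[(E2)] Some vertex behind $x$ at distance $h-20$, the \emph{witness}, lies on no path from $x$ to $S^*$.
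\end{enumerate}
An entrance lies in $H$, together with its $d-1$ backward edges. A task \emph{leaves through} $x$ if $x=q_{\pm i}$ with $i\le16$, and the part of the task from $x$ to the loose end $q_{\pm h}$ contains the witness.

Consider a task that leaves through an entrance at each loose end, and let $v$ be its guard. The \emph{front} of such an entrance $x$ is the part of the $r$-ball of $v$ whose geodesics from $v$ use the edge $xy$. Let $U$ be the ball without the entrances and their fronts.

\begin{claim}\label{cl:clean}
Every vertex that is joined to $U$ by a path in $G$ of length at most $20$ avoiding these entrances is sound.
\end{claim}

\begin{proof}
For the part of $U$ that is reached from $v$ through an entrance, this follows from (E1). Otherwise a counterexample gives a path $P$ of length at most $r+20$ from $v$ to a faulty vertex that avoids the entrances. Choose an arm that $P$ follows for as long as possible, and number its vertices $q_1,q_2,\dots,v$. Let $x=q_i$ be its entrance. Then $P$ leaves the arm, or ends, at some $q_j$ with $j>i$, and it has at most $j+20$ further steps. Follow the arm from $x$ to $q_j$ and then the rest of $P$, and lift this reduced walk to $\TT$.

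If $j\le h$, then its end lies behind $x$ within distance $2h+20\le3h$, contrary to (E1). If $j>h$, then it passes the witness. By Lemma~\ref{lem:structure}(a), a subwalk along a face that uses more than $p$ edges of the arm cannot continue off the arm. So the path from $x_0$ to its end has overlap at most $4s+p+r+20\le r+2p$, and it has length at most $3r$. Its end is in $S^*$, contrary to (E2).
\end{proof}

Thus the ball of $v$ in $G'$ can differ from that in $G$ only by what is attached to the entrances. In each use below, the level conditions on the task follow from (E1) and from what is assumed about nearby deficient vertices.

\begin{claim}\label{cl:degree}
Every entrance has degree $d$ in $G'$.
\end{claim}

\begin{proof}
Take a B-task that leaves through $x=q_1$. If $x$ had only its backward edges in $G'$, then the guard would have type $\tau$ by Lemma~\ref{lem:guards}(B).
\end{proof}

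Write $u(x)$ for the unique neighbour of an entrance $x$ in $G'$ other than its backward neighbours.

\begin{claim}\label{cl:mirror}
Let $x,x'$ be entrances at distance at least two, each in front of the other. Suppose that
\begin{enumerate}
\item[(i)] a deficient vertex is within distance $15$ of $x$, or
\item[(ii)] a third entrance $x''$ is within distance $6$ of $x$, and each of the three is in front of the other two.
\end{enumerate}
Then $x$ and $x'$ are not adjacent in $G'$.
\end{claim}

\begin{proof}
Suppose that they are. Then $u(x)=x'$ and $u(x')=x$, and $x'$ is faulty. In case (i), take a C-task that starts at the deficient vertex and leaves through $x$. If (i) fails, take an A-task that leaves through $x''=q_1$ and through $x=q_{-i}$, where $i\le6$.

In $G'$, the front of $x$ is replaced by $x'$ and the vertices behind $x'$, to depth at most $16$. By (E1) these form a full tree. None of them lies in $U$ or has a neighbour in $U$, since otherwise Claim~\ref{cl:clean} would make $x'$ sound. In the second case, none of them is equal or adjacent to $x''$. So the guard loses one deficient vertex in the first case, and loses the rim edge of the task in the second. Nothing else changes up to isomorphism. By Lemma~\ref{lem:guards} the guard has type $\tau$ in $G'$, a contradiction.
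\end{proof}

\begin{claim}\label{cl:pair}
Let $x,x'$ be entrances, each in front of the other, that are not adjacent in $G'$. If their distance in $G$ is two, then $u(x)=u(x')$. If it is three, then $u(x)$ and $u(x')$ are equal or adjacent in $G'$.
\end{claim}

\begin{proof}
Take an A-task that leaves through $x=q_{-2}$, and through $x'=q_1$ or $x'=q_2$, respectively. If $u(x)$ were in $U$ or adjacent to $U$, it would be sound by Claim~\ref{cl:clean}, and hence equal to $q_{-1}$. But $q_{-1}$ is neither in $U$ nor adjacent to it in $G$. At distance three the same holds for $u(x')$. So if the conclusion failed, the ball of the guard in $G'$ would be isomorphic to its ball in $G$ without the edge $q_{-1}q_1$. This has type $\tau$.
\end{proof}

\subsection{Recovering vertices and paths}

\begin{claim}\label{cl:vertex}
Suppose that $d-1$ entrances face a vertex $y$, and that no two of them are adjacent in $G'$. Then they are all sound. If $y$ is deficient, then it is sound too.
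\end{claim}

\begin{proof}
By Claim~\ref{cl:pair} the entrances $x_1,\dots,x_{d-1}$ have a common value $u=u(x_i)$. Suppose that no edge $x_iy$ is in $H$. Then no edge $x_iu$ is in $H$, so each of $y$ and $u$ has degree at most one in $H$, if it is present at all. Removing both does not decrease $\Phi$. Inserting $y$ with image $u$ and with $d-1$ edges then increases $\Phi$, a contradiction. Hence $y=u$, all edges $x_iy$ are in $H$, and the $x_i$ are sound.

Suppose that $y$ is deficient and has a further neighbour $w$ in $G'$. Then $w$ is not a sound vertex. Take a C-task from $y$ that leaves through $x_1$. By Claim~\ref{cl:clean} and (E1), $w$ is a new pendant vertex in the ball of the guard. This contradicts Lemma~\ref{lem:guards}(C).
\end{proof}

\begin{claim}\label{cl:path}
Let $y_{-21},\dots,y_{21}$ be a path such that, for $|i|\le20$, the vertex $y_i$ has $d-2$ neighbours off the path, all of which are entrances facing it. Then $y_0$ and its entrances are sound.
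\end{claim}

\begin{proof}
By Claim~\ref{cl:mirror}(ii), no two of these entrances are adjacent in $G'$. By Claim~\ref{cl:pair}, the entrances at $y_i$ have a common value $u_i$, and consecutive values are equal or adjacent. No $u_i$ is one of the entrances.

Consider the connected graph traced by $u_{-20},\dots,u_{20}$. A vertex that occurs $\mu$ times has degree at most $d-\mu(d-2)$ in this graph. Hence $\mu\le3$ and the graph has more than two vertices. A repeated vertex must therefore be a leaf with $\mu=2$. Its neighbour is not a leaf and so occurs only once. Thus the leaf occupies the first two or the last two positions. It follows that $u_{-18},\dots,u_{18}$ is a path. For $|i|\le17$, the neighbours of $u_i$ in $G'$ are exactly $u_{i-1}$, $u_{i+1}$ and the entrances at $y_i$.

Let $I=\{i:y_i=u_i\}$. For $i\notin I$, no edge of $H$ joins an entrance at $y_i$ to $y_i$ or to $u_i$. Suppose that one of $-1,0,1$ is not in $I$. Choose an interval $J$ that contains this index and is disjoint from $I$, such that either $|J|=4$, or $|J|\le3$ and both adjacent indices are in $I$.

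Remove from $H$ the vertices $y_j$ with $j\in J$, where present. All edges lost lie on the path $(y_i)$. So $\Phi$ drops by at most one, and it drops only if $H$ contains the whole subpath between the two indices adjacent to $J$. If $|J|\le3$, this is impossible, because in $G'$ that subpath would have to follow the path $(u_i)$. Next remove the remaining vertices $u_j$ with $j\in J$. All edges lost lie on the path $(u_i)$, so $\Phi$ drops by at most one.

Now insert each $y_j$, $j\in J$, with image $u_j$ and with all common edges. If $|J|=4$, this gains at least $4(d-2)-1\ge3$ against a loss of at most two. If $|J|\le3$, it gains $|J|(d-2)+1\ge2$ against a loss of at most one. Both contradict maximality. So $-1,0,1\in I$, and the claim follows.
\end{proof}

\subsection{Proving that the faulty vertices branch}

Suppose that the hops from $x_0$ to faulty vertices have fewer than $K$ initial segments of length $s$. By (Y1), at most one vertex $t$ of depth at most $4s$ is deficient. Let $\Sigma$ be the smallest subtree of $\TT$ that contains $x_0$, all points of $S^*$ of depth at least $3s$, and $t$ if it exists. Then $\Sigma$ has at most $K$ vertices at each depth up to $s$.

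\emph{Every point of $S^*$ is within distance two of $\Sigma$.} Otherwise take one at the largest distance $j\ge3$. It has depth less than $3s$. All vertices within distance four of it that have distance $j$ from $\Sigma$ are entrances facing towards $\Sigma$. These are the point itself, its siblings and its cousins. Claims~\ref{cl:mirror}(ii) and~\ref{cl:vertex} show that the point is sound, a contradiction.

\emph{At most $K'$ faulty vertices have depth at most $s-30$.} Call a vertex of $\Sigma$ of depth less than $s$ \emph{special} if it is $t$ or its degree in $\Sigma$ is not two. There are at most $2K+2$ special vertices. Let $y_0\in\Sigma$ have depth at most $s-30$ and distance more than $20$ from all of them. Then $y_0$ is the middle of an unbranched path $y_{-21},\dots,y_{21}$ of $\Sigma$. Along $y_{-20},\dots,y_{20}$, the vertices at distance two from $\Sigma$ are entrances. They are sound by Claims~\ref{cl:mirror}(ii) and~\ref{cl:vertex}, with a third entrance taken at the next vertex of the path. So the vertices at distance one are entrances, and Claim~\ref{cl:path} applies. Hence $y_0$ is not the nearest point of $\Sigma$ to any point of $S^*$. Every faulty vertex of depth at most $s-30$ is therefore within distance $22$ of a special vertex, which gives the bound.

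\emph{The faulty vertices around $x_0$ can be recovered.} Choose $\rho\le10h(K'+1)$ such that no faulty or deficient vertex has depth in $(\rho,\rho+10h]$. Let $D$ be the set of faulty vertices of depth at most $\rho$, so that $x_0\in D$. Let $t^*=t$ if $t$ exists and has depth at most $\rho$. Otherwise let $t^*$ be any vertex of depth three. Let $j$ be the largest distance from $t^*$ to a vertex of $D$.

Every vertex $x$ of depth at most $\rho+4$ at distance $\max(j,1)$ from $t^*$ is an entrance facing towards $t^*$. Indeed, (E1) holds by the choice of $\rho$ and $j$. For (E2), there are at least $2^{h-20}>K+K'$ candidates for a witness, and they root disjoint subtrees of $\TT$. If such a subtree meets $S^*$, then it contains a faulty vertex of depth at most $s-30$ or a vertex of $\Sigma$ of depth $s-33$. This excludes at most $K+K'$ candidates.

If $j\ge3$, Claims~\ref{cl:mirror}(ii) and~\ref{cl:vertex} show that a vertex of $D$ farthest from $t^*$ is sound. If $j\le2$, then $t^*=t$, and we use Claims~\ref{cl:mirror}(i) and~\ref{cl:vertex}. For $j=2$ they give the same conclusion. For $j\le1$ they show that $t$ and all its neighbours are sound. Each case contradicts the definition of $D$. This proves Lemma~\ref{lem:repair}.\qed

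\section{On the expansion of branching sets}\label{sec:expand}

\begin{lemma}\label{lem:expand}
There is $R$, depending only on $d$, with the following property. If $S$ is a branching set in $\widetilde Y$ and $Z\subseteq S$ is finite, then at least $2|Z|$ vertices of $S$ are within distance $R$ of $Z$.
\end{lemma}

\begin{proof}
We first concatenate hops, working in the covering tree of the graph. Let $x_0,x_1,\dots$ be the ends of successive hops. Let $c_j$ be the vertex $s$ steps before $x_j$ on the incoming hop, and $c_j'$ the vertex $s$ steps after $x_j$ on the outgoing hop. We impose two conditions on $c_j'$. First, $c_j'\ne c_j$. Second, the last $p+1$ edges on the way from $x_0$ to $c_j$, if there are that many, followed by the path from $c_j$ to $c'_j$, do not run along a face.

By \eqref{SC}, these $p+1$ edges have at most one continuation along a face. After $c_j$, it has at most one vertex at distance $s$ from $x_j$. So at least $K-2=32$ choices remain at each step, and we keep exactly $32$.

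The reduced concatenation passes through $c_1,c_1',c_2,c_2',\dots$, and different choices give different walks. Consider a subwalk along a face. Without its first $p+1$ edges, it contains no entire segment from $c_j$ to $c_j'$. Its length is therefore at most $(p+1)+4s+(r+2p)\le r+4p$. Thus $k$ hops give $32^k$ taut walks of length at most $3rk$. By Lemma~\ref{lem:taut}, they have at least $2^k$ different ends in $\widetilde Y$, all in $S$.

Fix a vertex $o$ of $\widetilde Y$ and a geodesic $[o,x]$ for each vertex $x$. Put $\Delta=r+s+\delta$, and let $x\in Z$. Only $O(k)$ vertices are both within distance $3rk$ of $x$ and within distance $\Delta$ of $[o,x]$. So for some constant $k_0$, one of the walks from $x$ made of $k_0$ hops ends at a vertex $y$ at distance more than $\Delta$ from $[o,x]$.

Continue this walk by $k$ further hops in all $32^k$ ways. We obtain at least $2^{k-4k_0}$ ends $x'$, and we say that $x$ \emph{charges} them. Each of these walks passes within distance $s$ of $y$. By Lemma~\ref{lem:taut} and the slimness of triangles, $y$ is within distance $\Delta$ of $[o,x]\cup[o,x']$, and hence of $[o,x']$. So $x$ is within distance $3rk_0+\Delta$ of $[o,x']$, and within distance $R=3r(k+k_0)$ of $x'$. Each $x'$ is therefore charged by $O(k)$ vertices. For a large constant $k$, at least $2|Z|$ vertices are charged. All constants depend only on $d$ and $r$, and not on $T$.
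\end{proof}

\section{Constructing the finite covers}\label{sec:covers}

A \emph{chain} in a cover of $Y$ is a set of lifts of faces. Its \emph{boundary} is the sum of their edge sets, counted with multiplicity, modulo $2$.

\begin{theorem}\label{thm:covers}
Let $\theta>0$ and let $T\ge\max(d/\theta,\,2r+2)$. There are $\eta>0$ and an integer $M$ such that, for all large $N$, there are covers of complexes $G_1\to G_0\to Y$, of degrees $M$ and $N$ respectively, with the following properties.
\begin{enumerate}
\item[(i)] Every closed walk of length at most $2r+1$ in $G_1$ is null-homotopic.
\item[(ii)] From every subgraph $H$ of $G_1$ with at most $\eta N$ vertices, one can remove at most $\theta|V(H)|$ edges so that all remaining closed walks are null-homotopic in $G_1$.
\item[(iii)] A chain in $G_0$ whose boundary has at most $\eta N$ edges contains at most $N/20$ or at least $19N/20$ lifts of $f_0$.
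\end{enumerate}
\end{theorem}

Let $\Gamma=\Alt(N)$. Orient the edges of $Y$, with control edges oriented as in the segment of Lemma~\ref{lem:structure}(c). An assignment of elements of $\Gamma$ to the edges defines a cover of degree $N$ if the product along each face is $1$. We denote an edge and its value by the same letter. In this section $Y$ is fixed and $N\to\infty$. We use a result of Liebeck and Shalev~\cite[Corollary 2.7]{LS}: summing over the irreducible characters of $\Gamma$,
\begin{equation}\label{eq:zeta}
\zeta:=\sum_\chi\chi(1)^{-1}=1+o(1).
\end{equation}

\subsection{Solving one block}

Call an edge \emph{ordinary} if it is neither a pivot nor a control edge. The ordinary edges determine the pivots, by Lemma~\ref{lem:structure}(b). The \emph{environment} of block $i$ consists of the values of the ordinary edges and of the keys of block $i-1$. Fix an environment, and let $a,b,z$ be the vectors of all $a$-, $b$- and $z$-values of block $i$. By Lemma~\ref{lem:structure}(c), the equation of a face $f$ of the block has the form
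\begin{equation}\label{eq:face}
a_f\,c_f\,z_{f,1}\beta_{f,1}\,z_{f,2}\beta_{f,2}\,z_{f,3}\beta_{f,3}\,w_f(z)=1 .
\end{equation}
Here $c_f$ is a constant, $\beta_{f,j}$ is $b_{f,j}$ multiplied by constants on both sides, and $w_f$ does not depend on $a$ or $b$.

There are two ways to sample a solution. \emph{Forward sampling} chooses $b,z$ uniformly and computes $a$. \emph{Backward sampling} chooses $a,b$ uniformly and then a uniform solution $z$, and it fails if there is none.

\begin{lemma}\label{lem:block}
The two distributions have total variation distance $o(1)$, uniformly in the environment.
\end{lemma}

\begin{proof}
The conditional distribution of $z$ given $(a,b)$ is the same in both. So it suffices to show that $(a,b)$ is almost uniform under forward sampling. We bound the probability that independent $z,z'$ give the same $a$ with the same $b$.

Fix $z,z'$ and a face $f$, and drop the index $f$. The two values of $a_f$ agree if and only if
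\[
X:=(z_1'\beta_1z_2'\beta_2z_3'\beta_3)^{-1}(z_1\beta_1z_2\beta_2z_3\beta_3)
\]
equals the fixed element $w(z')w(z)^{-1}$. Let $\pi$ be an irreducible representation with character $\chi$, and put $g_j=(z_j')^{-1}z_j$. Averaging over $\beta_1,\beta_2,\beta_3$ in turn and using Schur's lemma gives
\[
\mathbb E\,\pi(X)=\prod_{j=1}^3\frac{\chi(g_j)}{\chi(1)}\cdot\mathrm{Id}.
\]
By Fourier inversion, $X$ takes any given value with probability at most
\[
\frac1{|\Gamma|}\sum_\chi\frac{|\chi(g_1)\chi(g_2)\chi(g_3)|}{\chi(1)} .
\]
Given $z,z'$, the events for different faces are independent. The elements $g_{f,j}$ are independent and uniform, and $\mathbb E|\chi(g)|\le1$ by orthogonality. So the collision probability is at most $(\zeta/|\Gamma|)^\nu$. By Cauchy--Schwarz, the distribution of $(a,b)$ is within $\sqrt{\zeta^\nu-1}$ of uniform. This is $o(1)$ by~\eqref{eq:zeta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:covers}}

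Choose all ordinary edges and all keys independently and uniformly. Given these, choose the $z$-values of each block as a uniform solution of that block, independently. By Lemma~\ref{lem:block}, all blocks are solvable with probability $1-o(1)$. This defines $G_0$.

Let $Z_i$ be the set of $z$-edges of block $i$. Let $Y_i$ be the spanning subgraph of $Y$ formed by the ordinary edges, the keys of block $i$, and the $b$- and $z$-edges of all other blocks. Expose the ordinary edges and the keys of block $i$, and then the blocks $i+1,i+2,\dots,i-1$ in cyclic order. The environment of each block is known when we reach it. By Lemma~\ref{lem:block}, \emph{the values on $Y_i$ are within total variation distance $o(1)$ of independent uniform values.}

In the same order, we can replace each pivot, and each $a$-edge outside block $i$, by the rest of its face. So every edge outside $Z_i$ is homotopic, with fixed ends, to a \emph{replacement walk} in $Y_i$. Let $L$ bound the lengths of these walks for all $i$. Below, $\theta'>0$ is small and $\gamma>(2r+1)L$ is large in terms of $Y$ and $\theta$.

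\paragraph{Sparsity and girth.}
For small $\eta'>0$, with probability $1-o(1)$, every set of $j\le\eta'N$ vertices of $G_0$ spans at most $(1+\theta')j$ edges over $Y_i$. Indeed, for independent uniform values the failure probability is at most
\[
\sum_{1\le j\le\eta'N}\binom{|V(Y)|N}{j}2^{dj}\Bigl(\frac{2j}{N}\Bigr)^{(1+\theta')j}
\le\sum_{1\le j\le\eta'N}\Bigl(O(1)\,(j/N)^{\theta'}\Bigr)^j=o(1).
\]
Here we expose permutation values one at a time and use that $\Gamma$ is $(N-2)$-transitive. The same bound holds for sets of at most $\eta'N$ vertices in every cover of $G_0$. To see this, apply it, for each $k\ge1$, to the set of vertices with at least $k$ preimages in the given set, and sum over $k$.

A fixed non-empty reduced word in independent uniform elements of $\Gamma$ is non-trivial with probability $1-o(1)$. So we can fix $N_1$ and one solution in $\Alt(N_1)$ such that, for all $i$, every non-empty reduced closed walk in $Y_i$ of length less than $\gamma$ has non-trivial product. The regular action of $\Alt(N_1)$ gives a cover of degree $M=|\Alt(N_1)|$. Let $G_1$ be its fibre product with $G_0$. The preimage of each $Y_i$ in $G_1$ has girth at least $\gamma$ and satisfies the sparsity bound.

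\paragraph{Property (i).}
There are more than $2r+1$ blocks, so a closed walk of length at most $2r+1$ avoids the edges over some $Z_i$. It is homotopic to a closed walk over $Y_i$ of length less than $\gamma$, and that walk is null-homotopic.

\paragraph{Property (ii).}
For some $i$, at most $d|V(H)|/(2T)\le\theta|V(H)|/2$ edges of $H$ lie over $Z_i$. Remove them. Let $H^*$ be the union of the lifted replacement walks of the remaining edges. For a constant $C$ depending only on $Y$, we have $|V(H^*)|\le C|V(H)|$, and each edge of $H^*$ lies on at most $C$ of these walks. Let $\eta\le\eta'/C$.

A component of $H^*$ with $j$ vertices has cycle rank at most $\theta'j+1$, and it has no cycle unless $j\ge\gamma$. So deleting at most $(\theta'+1/\gamma)|V(H^*)|$ edges turns $H^*$ into a forest. Remove each edge of $H$ whose replacement walk uses a deleted edge. These are at most $C^2(\theta'+1/\gamma)|V(H)|\le\theta|V(H)|/2$ edges. Every remaining closed walk is homotopic to a closed walk in a forest.

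\paragraph{Property (iii).}
Let $i$ be the block of $f_0$. By Lemma~\ref{lem:block} we may use forward sampling for this block. Fix its environment and $z$. Only faces of block $i$ use $Z_i$. Index the lifts of such a face $f$ by their position in the fibre just before $w_f$ in~\eqref{eq:face}. A chain then specifies a set $C_f\subseteq\{1,\dots,N\}$ for each $f$.

Fix these sets. The contribution of the segments $w_f$ to the boundary over $Z_i$ is then fixed. The displayed occurrence of $z_{f,j}$ contributes the image of $C_f$ under $(z_{f,j}\beta_{f,j}\cdots z_{f,3}\beta_{f,3})^{-1}$. These $3\nu$ permutations are independent and uniform. Hence the boundary over $Z_i$ equals any given set with probability at most $\prod_f\binom N{|C_f|}^{-3}$.

Sum over all $(C_f)$ with $N/20<|C_{f_0}|<19N/20$, and over all sets of at most $\eta N$ edges over $Z_i$. The total is at most
\[
(N+1)^\nu\binom{N}{\lceil N/20\rceil}^{-2}\sum_{j\le\eta N}\binom{3\nu N}{j},
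\]
which is $o(1)$ for small $\eta$. So all three properties hold with probability $1-o(1)$.\qed

\section{On the non-testability of a negated Hanf sentence}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $d\ge3$ there are $r$, an $r$-type $\tau$ and constants $\varepsilon,\kappa,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] Every $\varepsilon$-tester for $\tau$-freeness on the $n$-vertex graphs of $\Cd$ makes at least $\kappa n$ queries.
\item[(b)] Some $n$-vertex graph in $\Cd$ has at most $C$ vertices of type $\tau$ and is $\varepsilon$-far from being $\tau$-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\tau$ from Section~\ref{sec:complex} and $R$ from Lemma~\ref{lem:expand}. Put $\theta=d^{-2R-2}/8$, fix an even $T$ as in Theorem~\ref{thm:covers}, and obtain $\eta$ and $M$. Given $n$, let $N=\lfloor n/(2M|V(Y)|)\rfloor$, and take $G_1\to G_0$ from that theorem.

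Every cycle of length at most $2r+1$ in $G_1$ is a lift of a face. Indeed, it bounds a reduced diagram without spurs, by Theorem~\ref{thm:covers}(i). If this is not a single $2$-cell, then it has two shells by Theorem~\ref{thm:MW}, and their outer parts have total length greater than $2r+1$.

For $\xi\in\mathbb F_2^{E(G_0)}$, let $G^\xi$ be the double cover of $G_1$ with edges $\{(x,j),(y,j+\xi(e))\}$, where $xy$ is an edge of $G_1$ over the edge $e$ of $G_0$. Let $\Xi_0$ be the space of all $\xi$ that sum to zero around each face of $G_0$. For a pair $\pi$ of distinct lifts of $f_0$ in $G_0$, let $\Xi_\pi$ be the set of all $\xi$ that sum to one around these two faces and to zero around all others.

In both cases $G^\xi$ is a model. By Lemma~\ref{lem:guards}, it is $\tau$-free if $\xi\in\Xi_0$, and it has exactly $4M$ vertices of type $\tau$ if $\xi\in\Xi_\pi$. As an input to a tester, we pad $G^\xi$ to $n$ vertices with isolated vertices.

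\begin{claim}\label{cl:far}
There is $\varepsilon>0$, independent of $n$, such that $G^\xi$ is $\varepsilon$-far from being $\tau$-free whenever $\xi\in\Xi_\pi$.
\end{claim}

\begin{proof}
Suppose that $G^\xi$ is not $\varepsilon$-far. It has a vertex of type $\tau$, so the first alternative of Lemma~\ref{lem:repair} is impossible. Projecting the set given by the second alternative, we obtain a non-empty branching set $S$ in $G_1$ with $|S|\le22\varepsilon dn$.

Let $H$ be induced by the vertices within distance $R$ of $S$. For small $\varepsilon$ we have $|V(H)|\le d^{R+1}|S|\le\eta N$. Remove edges as in Theorem~\ref{thm:covers}(ii). Let $Z$ consist of the vertices of $S$ at distance more than $R$ from all removed edges. Then $|S\setminus Z|\le2\theta d^{2R+2}|S|=|S|/4$.

Each remaining component $D$ lifts isomorphically to $\widetilde Y$. The lift contains all vertices within distance $R$ of the lift of $Z\cap D$, and the preimage of $S$ in $\widetilde Y$ is branching. So $|S\cap D|\ge2|Z\cap D|$ by Lemma~\ref{lem:expand}. Summing over $D$ gives $|S|\ge2|Z|\ge3|S|/2$, a contradiction.
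\end{proof}

Let $Q$ be a set of at most $\eta N$ edges of $G_0$. Call $\pi$ \emph{hidden from $Q$} if every chain with boundary contained in $Q$ contains both members of $\pi$ or neither.

\begin{claim}\label{cl:hidden}
At least $4/5$ of all pairs are hidden from $Q$. For each such pair, $\Xi_\pi$ contains a vector that vanishes on $Q$.
\end{claim}

\begin{proof}
The chains with boundary in $Q$ form a vector space. By Theorem~\ref{thm:covers}(iii), each of them separates at most $1/10$ of the pairs. A uniformly random one separates a given non-hidden pair with probability $1/2$. This gives the first statement.

Consider the linear equations saying that $\xi\in\Xi_\pi$ and $\xi|_Q=0$. A dependency among their left-hand sides is given by a chain with boundary in $Q$. If $\pi$ is hidden, then the corresponding right-hand sides sum to zero. So the system is solvable.
\end{proof}

The two claims, with $Q=\emptyset$, prove (b). For (a), let the positive distribution choose $\xi$ uniformly from $\Xi_0$. Let the negative distribution choose $\pi$ uniformly among the pairs with $\Xi_\pi\ne\emptyset$, and then $\xi$ uniformly from $\Xi_\pi$. Order the neighbours in $G^\xi$ as in $G_1$. Then each neighbour query can be answered by reading one coordinate of $\xi$.

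Suppose that a tester makes at most $\eta N$ queries. Fixing its random choices gives a decision tree on $\xi$. Consider a leaf, and let $Q$ be the set of coordinates read on the way to it. If $\pi$ is hidden from $Q$, then $\Xi_\pi$ is a translate of $\Xi_0$ by a vector that vanishes on $Q$. So the leaf is equally likely under $\Xi_\pi$ and under $\Xi_0$. By Claim~\ref{cl:hidden}, each leaf is at least $4/5$ times as likely under the negative distribution as under the positive one.

Sum over the accepting leaves and average over the random choices. The tester accepts a negative instance with probability at least $\frac45\cdot\frac23>\frac13$, contrary to Claim~\ref{cl:far}. Since $\eta N=\Omega(n)$, this proves (a).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A sentence in Hanf normal form without negations is testable with constantly many queries~\cite{AKP}. Theorem~\ref{thm:main} shows that a single negated Hanf sentence can require linearly many, for every degree bound at which non-testable properties exist. This answers the question on negated Hanf sentences posed in~\cite{AKP}.

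The least radius at which this happens remains open. Radius $1$ is always testable~\cite{AKP}. Our construction needs a large radius, because each face must pass many guards and must also carry its control edges. We do not know whether $\tau$-freeness is testable for every type of radius $2$.

\end{document}
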